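\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newcommand{\cd}{\ \stackrel{d}{\rightarrow}\ }
\newcommand{\cvo}{l^1_{\searrow}}
\newcommand{\cvd}{l^2_{\searrow}}
\newcommand{\cvt}{l^3_{\searrow}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bc}{{\bf c}}
\newcommand{\II}{{\cal I}}
\newcommand{\EE}{{\cal E}}
\newcommand{\KK}{{\cal K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MC}{multiplicative coalescent}
\def\endpf{\hfill$\Box$\medskip}
\def\endrem{\hfill$\diamond$\medskip}

\begin{document}
\title{Eternal multiplicative coalescent and its L\'evy-type process are determined by one marginal}
\author{Claude}
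\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limic (2016) proved that every non-constant extreme eternal \MC\ is realized, simultaneously for all $t$, by the excursion lengths of $\{L(s)+ts,\ s\geq 0\}$, where $L$ is a L\'evy-type process. We show that this encoding can be inverted from a single time. For any eternal \MC\ $\bX$ of infinite mass, extreme or not, and any $t_0$, exactly one mixture of L\'evy-type processes has excursion lengths distributed as $\bX(t_0)$ at time $t_0$. This mixture encodes all of $\bX$. The correspondence is a homeomorphism: the excursion lengths converge in law at one time if and only if the L\'evy-type processes converge. This answers a question of Limic on mixtures of marginal laws, although these laws turn out not to be mutually singular in general. We also invert the encoding pathwise: $L$ amounts to the genealogy of the coalescent together with one independent coin toss per merger.

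The main step is backward uniqueness for the \MC\ on the whole of $l^2$. It comes from an identity which relates the generator of this process to that of the additive coalescent.
\end{abstract}

\section{Introduction}
\subsection{The \MC}
For $p\geq1$ let $l^p_\searrow$ be the set of non-increasing, non-negative sequences in $l^p$, with the $l^p$ metric. The positive entries of $\bx\in\cvd$ are called {\em blocks}, and $\bx$ is {\em finite} if it has finitely many blocks. We write $d$ for the metric of $\cvd$, and
\[
|\bx|=\sum_i x_i\in[0,\infty],\qquad S_k(\bx)=\sum_i x_i^k .
\]
Take i.i.d.\ exponential (rate $1$) variables $(E_{ij})_{i<j}$, and let an edge between $i$ and $j$ arrive at time $E_{ij}/(x_ix_j)$. The ranked masses of the connected components of this graph form the {\em \MC} started from $\bx$. In it, two blocks merge at a rate equal to the product of their masses.

Aldous \cite[Proposition 5]{A} showed that this is a Feller process on $\cvd$: its transition kernel $P_q(\bx,\cdot)$ is weakly continuous in $\bx$. It is c\`adl\`ag and has no fixed times of discontinuity. Say that $\bx$ {\em refines} $\bz$ if $\bz$ arises by grouping the blocks of $\bx$. In that case \cite[Lemma 17]{A}
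\begin{equation}\label{refine}
d(\bx,\bz)^2\leq S_2(\bz)-S_2(\bx).
\end{equation}

\subsection{Eternal versions and their encoding}
An {\em eternal} \MC\ is a Markov process $(\bX(t),\,t\in\RR)$ with semigroup $(P_q)$. Its law is a mixture of {\em extreme} eternal laws, those with trivial tail at $-\infty$ (Dynkin \cite{Dy}). Let
\[
\II=\big\{\theta=(\kappa,\tau,\bc)\in[0,\infty)\times\RR\times\cvt:\ \kappa>0\mbox{ or }\bc\notin\cvd\big\}.
\]
For $\theta\in\II$ the {\em L\'evy-type process} $L_\theta$ is
\[
L_\theta(s)=\kappa^{1/2}W(s)-\tau s-\tfrac12\kappa s^2+\sum_j\big(c_j1_{(\xi_j\leq s)}-c_j^2s\big),\quad s\geq0 .
\]
Here $W$ is a Brownian motion, $\xi_j$ is exponential with rate $c_j$, and all are independent. This is the process $W^{\kappa,-\tau,\bc}$ of \cite{L}. For such a path $L$ put
\[
I^t(s)=\inf_{r\leq s}\,(L(r)+tr),\qquad B^t(s)=L(s)+ts-I^t(s).
\]
The {\em excursions at time $t$} are the maximal open intervals on which $B^t>0$. Let $\EE_t(L)$ be the ranked sequence of their lengths, and let $\EE(L)$ be the c\`adl\`ag modification of $(\EE_t(L),\,t\in\RR)$.

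\begin{Theorem}[Aldous and Limic \cite{AL}, Theorems 2--4]\label{TAL}
The extreme eternal laws are those of the constant processes $(y,0,0,\ldots)$, $y\geq0$, and a family $\mu(\theta)$, $\theta\in\II$. Under $\mu(\theta)$, $\bX(t)$ is distributed as $\EE_t(L_\theta)$ for each $t$, and almost surely as $t\to-\infty$
\begin{equation}\label{ALlim}
|t|^3S_3(\bX(t))\to\kappa+\sum_jc_j^3,\qquad t+\frac1{S_2(\bX(t))}\to\tau,\qquad |t|X_j(t)\to c_j,\ j\geq1 .
\end{equation}
\end{Theorem}

\begin{Theorem}[Limic \cite{L}, Theorem 2]\label{TL}
For each $\theta\in\II$ the process $\EE(L_\theta)$ has law $\mu(\theta)$.
\end{Theorem}

Both theorems go from $L$ to $\bX$. The only way back that they offer is (\ref{ALlim}), which requires observing $\bX$ down to time $-\infty$. Question 5 in \cite[Section 7]{L} asks whether one time is enough. Specifically, can the marginal law of $\mu(\theta)$ be a non-trivial mixture of other such marginals, and are these marginals mutually singular?

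\subsection{The main results}
Give $\II$ the topology in which $\theta_n\to\theta$ means
\begin{equation}\label{top}
\tau_n\to\tau,\qquad \kappa_n+\sum_j(c_j^n)^3\to\kappa+\sum_jc_j^3,\qquad c^n_j\to c_j,\ j\geq1 .
\end{equation}
For a probability measure $\nu$ on $\II$, let $L_\nu$ be obtained by first drawing $\theta$ from $\nu$ and then running $L_\theta$. All path spaces carry the Skorokhod $J_1$ topology. An eternal \MC\ has infinite total mass almost surely exactly when no constant process enters its mixture.

\begin{Theorem}\label{Tmain}
Fix $t_0\in\RR$.

\noindent(a) Let $\bX$ be an eternal \MC\ of infinite total mass. There is exactly one $\nu$ such that $\EE_{t_0}(L_\nu)$ has the law of $\bX(t_0)$. For this $\nu$, the whole process $\EE(L_\nu)$ has the law of $\bX$.

\noindent(b) For probability measures $\nu,\nu_1,\nu_2,\ldots$ on $\II$, the following are equivalent:

(i) $\EE_{t_0}(L_{\nu_n})\cd\EE_{t_0}(L_\nu)$ in $\cvd$;

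(ii) $\EE(L_{\nu_n})\cd\EE(L_\nu)$ in $D(\RR,\cvd)$;

(iii) $\nu_n\to\nu$ weakly;

(iv) $L_{\nu_n}\cd L_\nu$ in $D([0,\infty),\RR)$.

\noindent(c) Let $\bX^n$ be \MC s started at times $r_n\to-\infty$ from arbitrary random states in $\cvd$. Suppose that $\bX^n(t_0)$ converges in law to a limit of infinite total mass. Then $\bX^n\cd\EE(L_\nu)$ in $D(\RR,\cvd)$ for a unique $\nu$.
\end{Theorem}

The existence of $\nu$ in (a) follows from Theorem \ref{TL}. What is new in (a) is that agreement at one time forces both the uniqueness of $\nu$ and agreement at all times. In particular, the mixtures asked about in Question 5 do not exist. Part (b) answers, at the level of laws, the convergence problem in Question 4 of \cite{L}. Part (c) needs no hypothesis on the initial masses, and it includes the Skorokhod convergence suggested in Question 1 of \cite{L}.

Behind Theorem \ref{Tmain} is a property of the semigroup which holds for all initial laws.

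\begin{Theorem}\label{Tback}
Let $q>0$, and let $\lambda,\lambda',\lambda_1,\lambda_2,\ldots$ be probability measures on $\cvd$.

\noindent(a) If $\lambda P_q=\lambda'P_q$, then $\lambda=\lambda'$.

\noindent(b) If $\lambda_nP_q$ converges weakly, then so does $\lambda_n$. Moreover, the \MC s started from $\lambda_n$ converge in law in $D([0,\infty),\cvd)$.
\end{Theorem}

Question 5 presents uniqueness of the mixture and mutual singularity as equivalent. They are not, and Theorem \ref{Tmain} cannot be proved by reading $\theta$ off one sample of $\bX(t_0)$.

\begin{Proposition}\label{Pequiv}
Let $\theta=(\kappa,\tau,\bc)$ with $\kappa>0$. Let $\theta'=(\kappa,\tau-a^2,\bc')$, where $\bc'$ is $\bc$ with one more entry $a>0$. For every $t$, the laws of $\EE_t(L_\theta)$ and $\EE_t(L_{\theta'})$ are mutually absolutely continuous.
\end{Proposition}

Our last result is a pathwise converse to Theorem \ref{TL}. Since $B^t$ increases with $t$, the excursions are nested. For rational $r$, enumerate the excursions at time $r$ by decreasing length (we will see that there are no ties). Let $\sigma^r_{ij}$ be the infimum of the times at which the $i$th and the $j$th lie in a common excursion. The {\em genealogy}
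\[
\Gamma=(\EE_r(L),\sigma^r)_{r\in\mathbb Q}
\]
records the masses, and which blocks merge when. It does not record positions on the half-line.

\begin{Theorem}\label{Tcoin}
Let $L=L_\nu$.

\noindent(a) Given $\EE_r(L)=\bx$, the array $(\sigma^r_{ij}-r)$ is distributed as the array of connection times in the random graph built on $\bx$. In particular, each merger joins exactly two parts.

\noindent(b) Given $\Gamma$, the left--right orders of the two parts are independent over mergers. A part of mass $a$ lies to the left of a part of mass $b$ with probability $a/(a+b)$.

\noindent(c) Almost surely, $\Gamma$ and these orders determine $L$. Indeed, let $g_u(s)=\sup\{r\leq s:B^u(r)=0\}$. At every continuity point $s$ of $L$,
\begin{equation}\label{invert}
L(s)=\int_{-\infty}^0(s-g_u(s))\,du-\int_0^\infty g_u(s)\,du ,
\end{equation}
and for rational $u$, $g_u(s)$ is the total length of the excursions at time $u$ to the left of the one containing $s$.
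\end{Theorem}

Thus the L\'evy-type process can be built from the genealogy by tossing coins, and the coins are exactly the information that the genealogy lacks.

\subsection{Comments on the literature and related work}
For the standard \MC, Theorem \ref{TL} was announced by Armend\'ariz \cite{Ar} and proved by Broutin and Marckert \cite{BM16}. Martin and R\'ath \cite{MR} gave another proof of the general case. Later work enriches what is encoded in the standard case: see Corujo and Limic \cite{CL} for surplus edges, and Broutin and Marckert \cite{BM23} for distances. To our knowledge, Theorem \ref{Tback} and the recovery of the encoding from one time are new.

For deterministic parameters, the link between (\ref{top}) and the convergence of the encoding paths goes back to \cite{AL}; see also Broutin, Duquesne and Wang \cite{BDW}. The closest precedent for Theorem \ref{Tcoin} is due to Kortchemski and Th\'evenin \cite{KT}, who construct the Brownian excursion encoding the standard additive coalescent from the Aldous--Pitman fragmentation. Basdevant \cite{Ba} proved the equivalence of certain eternal additive coalescents, a counterpart of Proposition \ref{Pequiv}.

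Several ideas in our proofs are borrowed. Colouring of blocks comes from \cite[Section 5]{AL}. A correspondence between the multiplicative and additive kernels is classical for Smoluchowski's equation (see the survey \cite{A99}), and for random graphs it appears as the area tilt of \cite{ABG}. The series in Section \ref{Sback} is estimated by the usual Cauchy--Kovalevskaya argument for hierarchies of moment equations.

\medskip
The paper is organized as follows. Section \ref{Scol} introduces colouring and lists the remaining results that we quote. Section \ref{Sback} inverts the semigroup and proves Theorem \ref{Tback}(a). Section \ref{Slim} deals with limits, and Section \ref{Scoin} proves Theorem \ref{Tcoin}. Theorem \ref{Tmain} and Proposition \ref{Pequiv} are proved in Section \ref{Sconc}. Section \ref{SQ} lists what remains open.

\section{Coloured blocks}\label{Scol}
Let $\bx\in\cvd$ and $y>0$. Colour block $i$ if $E_i\leq yx_i$, where the $E_i$ are i.i.d.\ exponential (rate $1$). Let $\bx^y$ be the ranked sequence of coloured blocks, and put
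\[
a_y(\bx)=E|\bx^y|=\sum_ix_i(1-e^{-yx_i})\leq yS_2(\bx).
\]
So $\bx^y\in\cvo$, even when $\bx$ has infinite mass. Random states are coloured using independent $E_i$.

\begin{Lemma}\label{Lcol}
(a) The law of $\bx^y$ on $\cvo$ is weakly continuous in $\bx\in\cvd$.

\noindent(b) $a_y(\bx)\geq\frac12\sum_i\min(x_i,yx_i^2)$ and ${\rm Var}\,|\bx^y|\leq a_y(\bx)/y$.

\noindent(c) As $y\to\infty$, $d(\bx^y,\bx)\to0$ and $|\bx^y|/y\to0$ in probability.
\end{Lemma}
{\em Proof.} Ranking is a contraction in $l^1$ and in $l^2$. The function $x\mapsto x(1-e^{-yx})$ has derivative at most $2yx$. Hence, with the same $E_i$ for $\bx$ and $\bz$, we have $E\|\bx^y-\bz^y\|_1\leq y\sum_i|x_i^2-z_i^2|$. This gives (a). Part (b) follows from $1-e^{-u}\geq\frac12\min(1,u)$ and $xe^{-yx}\leq1/y$. For (c), both $E\,d(\bx^y,\bx)^2\leq\sum_ix_i^2e^{-yx_i}$ and $a_y(\bx)/y$ tend to $0$ by dominated convergence.\endpf

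We will also use that $K\subset\cvd$ is relatively compact if and only if
\begin{equation}\label{compact}
\sup_{\bx\in K}S_2(\bx)<\infty\qquad\mbox{and}\qquad\lim_{\eps\to0}\,\sup_{\bx\in K}\sum_{i:\,x_i\leq\eps}x_i^2=0 .
\end{equation}

Three known facts about $L=L_\theta$, $\theta\in\II$, are needed.

\medskip
\noindent{\bf (F1)} \cite[Proposition 14]{AL}. For each $t$, the zero set of $B^t$ is almost surely Lebesgue-null. In particular $|\EE_t(L)|=\infty$.

\medskip
\noindent{\bf (F2)} \cite[Section 6.1]{MR}. Call the constant value of $-I^t$ on an excursion its {\em depth}. Given $\EE_t(L)$, the depths are independent exponential variables, with rates equal to the lengths.

\medskip
\noindent{\bf (F3)} \cite[Lemma 8]{AL} and \cite[Propositions 7 and 8, Section 6]{L}. For finite $\bx$, and independent exponential (rate $x_i$) variables $\xi_i$, define the breadth-first walks
\[
Z^{\bx,q}(s)=\sum_ix_i1_{(\xi_i\leq qs)}-s,\qquad s\geq0,\ q>0 .
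\]
Their ranked excursion lengths above past minima form, as $q$ varies, a \MC\ started from $\bx$. If $\tau=0$, there are finite $\bx^n$ with
\begin{equation}\label{hyp}
S_2(\bx^n)\to0,\qquad \frac{S_3(\bx^n)}{S_2(\bx^n)^3}\to\kappa+\sum_jc_j^3,\qquad\frac{x^n_j}{S_2(\bx^n)}\to c_j,\ j\geq1 .
\end{equation}
For any such sequence put $q_n(t)=t+1/S_2(\bx^n)$. Then $Z^{\bx^n,q_n(0)}/S_2(\bx^n)\cd L$. Moreover, on a suitable probability space the following holds for each $t$. The point process of (left endpoint, length) of the excursions of $Z^{\bx^n,q_n(t)}$ converges vaguely, almost surely, to that of $B^t$, and the ranked lengths converge in probability in $\cvd$.

\medskip
Let $T_t(y)=\inf\{s:L(s)+ts<-y\}$. By (F1), $T_t(y)$ is the total length of the excursions of depth at most $y$. So (F2) gives, for mixtures $L_\nu$ as well,
\begin{equation}\label{Tcol}
\big(\EE_t(L),\,T_t(y)\big)\ \stackrel{d}{=}\ \big(\EE_t(L),\,|\EE_t(L)^y|\big).
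\end{equation}

\section{The \MC\ meets the additive one}\label{Sback}
To prove Theorem \ref{Tback}(a) we solve $P_qG=F$, with $G$ bounded, for a separating family of functions $F$. On finite states one can take $G=e^{-q{\cal L}}F$, where
\[
{\cal L}F(\bx)=\sum_{i<j}x_ix_j\big(F(\bx^{ij})-F(\bx)\big)
\]
is the generator and $\bx^{ij}$ is $\bx$ with blocks $i$ and $j$ merged. The obvious bound on $G$ is $e^{q|\bx|^2}\sup|F|$, which is of no use when the mass is infinite. We will see that if $F$ depends only on the coloured blocks, then the divergent terms are absorbed by a change in the colouring rate. What is left involves, for finite $\bz$,
\[
\KK f(\bz)=\sum_{i<j}(z_i+z_j)\big(f(\bz^{ij})-f(\bz)\big)\qquad\mbox{and}\qquad e_2(\bz)=\sum_{i<j}z_iz_j .
\]
The operator $\KK$ generates the additive coalescent.

For $\bz\in\cvo\setminus\{0\}$, draw i.i.d.\ indices $J_1,J_2,\ldots$ with law $(z_i/|\bz|)_i$. Let $\Pi_m$ be the partition of $[m]=\{1,\ldots,m\}$ according to the value of $J_\cdot$. A real function $h$ on the partitions of $[m]$ is said to have {\em order} $m$. Put
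\[
\|h\|=\max|h|,\qquad \hat h(\bz)=E\,h(\Pi_m).
\]
The functions $\hat h$ are continuous on $\cvo\setminus\{0\}$. They form an algebra which contains $S_k(\bz)/|\bz|^k$ for all $k\geq1$.

\begin{Lemma}\label{Ldual}
There are linear maps ${\sf A}$ and ${\sf B}$, from functions of order $m$ to functions of order $m+2$, such that $\|{\sf A}h\|\leq\frac12\|h\|$, $\|{\sf B}h\|\leq2m\|h\|$, and for finite $\bz\neq0$
\[
e_2(\bz)\,\hat h(\bz)=|\bz|^2\,\widehat{{\sf A}h}(\bz),\qquad\KK\hat h(\bz)=|\bz|\,\widehat{{\sf B}h}(\bz).
\]
\end{Lemma}
{\em Proof.} Let $\pi$ be a partition of $[m+2]$ and $\rho$ its restriction to $[m]$. Put ${\sf A}h(\pi)=\frac12h(\rho)$ if $m+1$ and $m+2$ are in different classes of $\pi$, and ${\sf A}h(\pi)=0$ otherwise. The first identity holds since $P(J_{m+1}\neq J_{m+2})=2e_2(\bz)/|\bz|^2$.

Write $\rho^{CC'}$ for $\rho$ with the classes $C$ and $C'$ merged. Merging blocks $i$ and $j$ changes $\Pi_m$ only if both were drawn. Let $J(C)$ be the index shared by the members of a class $C$. Summing over ordered pairs of classes of $\Pi_m$,
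\[
\KK\hat h(\bz)=E\sum_{C\neq C'}z_{J(C)}\big(h(\Pi_m^{CC'})-h(\Pi_m)\big).
\]
Now $z_{J(C)}=|\bz|\,P(J_{m+1}=J(C)\mid J_1,\ldots,J_m)$. So we may take
\[
{\sf B}h(\pi)=\sum_{C'\neq C}\big(h(\rho^{CC'})-h(\rho)\big)
\]
if $m+1$ joins the class $C$ of $\rho$, and ${\sf B}h(\pi)=0$ if it joins none. This sum has fewer than $m$ terms.\endpf

Fix $q>0$ and a function $h$ of order $m$. Let $\bz\in\cvo\setminus\{0\}$, $s=|\bz|$ and $v>9qs$. For $0\leq u\leq q$ define
\[
{\sf M}_u=s^2{\sf A}-\frac{s}{v-us}\,{\sf B},\qquad
R_u(v,\bz)=\sum_{k\geq0}\ \int_{0<u_1<\cdots<u_k<u}\big({\sf M}_{u_k}\cdots{\sf M}_{u_1}h\big)^{\wedge}(\bz)\,du_1\cdots du_k .
\]
We have $s/(v-us)\leq1/(8q)$, and the $(l+1)$st operator acts on a function of order $m+2l$. So the $k$th term is bounded by
\[
\frac{\|h\|}{k!}\prod_{l=0}^{k-1}\Big(\frac{qs^2}2+\frac{m+2l}4\Big)=\frac{\|h\|}{2^kk!}\prod_{l=0}^{k-1}\Big(qs^2+\frac m2+l\Big).
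\]
Summing the binomial series gives
\begin{equation}\label{Rbound}
|R_u(v,\bz)|\leq2^{\,qs^2+m/2}\,\|h\| .
\end{equation}
The point is that this bound does not involve the number of blocks. The series converges uniformly when $s$ is bounded, so $R$ is continuous. Merging preserves $s$, so Lemma \ref{Ldual} shows that for finite $\bz$
\begin{equation}\label{Rode}
\partial_uR_u=e_2R_u-\frac1{v-us}\,\KK R_u,\qquad R_0=\hat h .
\end{equation}

Finally, for $y>0$ and $\bz\in\cvo$ let
\[
w_y(\bz)=\frac1y\prod_{i:\,z_i>0}\frac{yz_i}{1-e^{-yz_i}} .
\]
The function $u\mapsto\log(u/(1-e^{-u}))$ vanishes at $0$ and has derivative in $[0,\frac12]$. So $w$ is continuous, and $1\leq yw_y(\bz)\leq e^{y|\bz|/2}$.

\begin{Proposition}\label{Pinv}
Let $\chi$ be continuous, with compact support in $\{(v,s):0<9qs<v\}$. For $0\leq u\leq q$ and $\bx\in\cvd$ put
\[
G_u(\bx)=\int_0^\infty E\Big[w_y(\bx^y)\ \chi\big(y+u|\bx^y|,|\bx^y|\big)\ R_u\big(y+u|\bx^y|,\bx^y\big)\Big]\,dy ,
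\]
where the integrand is $0$ when $\chi$ vanishes. Then $G_u$ is bounded and continuous on $\cvd$, and $P_qG_q=G_0$.
\end{Proposition}
{\em Proof.} If $\chi(y+us,s)\neq0$, then $y\geq\frac89(y+us)$, so $(y,s)$ lies in a fixed compact subset of $(0,\infty)^2$. By (\ref{Rbound}), the expression inside the expectation is a bounded continuous function of $(y,\bx^y)$. Lemma \ref{Lcol}(a) gives the first claim.

By the Feller property and the density of finite states, it is enough to prove $P_qG_q(\bx)=G_0(\bx)$ for finite $\bx$. Let $A$ be a non-empty set of blocks, $\bx_A$ the corresponding state, $s=|\bx_A|$ and $s'=|\bx|-s$. The probability that $A$ is the coloured set, multiplied by $w_y(\bx_A)$, equals
\[
p(A,y)=e^{-ys'}\,y^{\#A-1}\prod_{i\in A}x_i .
\]
Substituting $v=y+us$ for each $A$, we get $G_u(\bx)=\int H_u(v,\bx)\,dv$, where
\[
H_u(v,\bx)=\sum_A\chi(v,s)\,p(A,v-us)\,R_u(v,\bx_A).
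\]

Fix $v$, and let us compute ${\cal L}H_u$. The sets of blocks of $\bx^{ij}$ correspond to the sets $A$ which contain both or neither of $i$ and $j$. This correspondence preserves $s$, $s'$ and $y=v-us$. For a given $A$, the pairs $\{i,j\}$ contribute as follows to the coefficient of $\chi(v,s)\,p(A,y)$.
\begin{itemize}
\item If $i,j\notin A$, the gain and the loss cancel.
\item If exactly one of $i,j$ is in $A$, there is only a loss. These losses add up to $-ss'R_u(v,\bx_A)$.
\item If $i,j\in A$, merging multiplies $p$ by $(x_i+x_j)/(yx_ix_j)$. The contribution is
\[
y^{-1}(x_i+x_j)\,R_u(v,\bx_A^{ij})-x_ix_j\,R_u(v,\bx_A).
\]
\end{itemize}
The sum of $x_i+x_j$ over the pairs in $A$ is $(\#A-1)s$. Therefore
\begin{equation}\label{intertwine}
{\cal L}H_u(v,\bx)=\sum_A\chi(v,s)\,p(A,y)\,\Big[\Big(\frac{(\#A-1)s}{y}-ss'\Big)R_u+\frac1y\,\KK R_u-e_2R_u\Big](v,\bx_A).
\end{equation}
On the other hand,
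\[
\partial_u\,p(A,v-us)=\Big(ss'-\frac{(\#A-1)s}y\Big)\,p(A,y).
\]
Together with (\ref{Rode}) and (\ref{intertwine}), this gives $\partial_uH_u=-{\cal L}H_u$. The coalescent started from $\bx$ is a finite Markov chain, so $P_uH_u(v,\cdot)(\bx)$ does not depend on $u$. Now integrate over $v$.\endpf

{\em Proof of Theorem \ref{Tback}(a).} Proposition \ref{Pinv} gives the inversion formula
\[
\int G_0\,d\lambda=\int G_q\,d(\lambda P_q).
\]
So $\int G_0\,d\lambda=\int G_0\,d\lambda'$ for all $\chi$ and $h$. Let $\lambda^y$ be the law of $\bx^y$ when $\bx$ has law $\lambda$. We have shown that the measures $w_y(\bz)\lambda^y(d\bz)\,dy$ and $w_y(\bz)\lambda'^y(d\bz)\,dy$ give the same integral to every function $\chi(y,|\bz|)\hat h(\bz)$.

These functions are closed under products. Countably many of them separate the points of $U=\{(y,\bz):0<9q|\bz|<y\}$, because the power sums $S_k(\bz)$ determine $\bz$. By the monotone class theorem the two measures agree on $U$. As $w>0$, it follows that for almost every $y$
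\[
\lambda^y=\lambda'^y\quad\mbox{on }\{\bz:0<|\bz|<y/(9q)\}.
\]
Let $y\to\infty$ through such values. By Lemma \ref{Lcol}(c), $\lambda^y\to\lambda$ weakly on $\cvd$ and $\lambda^y(|\bz|\geq y/(9q))\to0$. The same holds for $\lambda'$. Hence $\lambda$ and $\lambda'$ agree on bounded continuous functions that vanish at $0$. Both have total mass one, so they are equal.\endpf

{\em Remark.} The restriction $9q|\bx^y|<y$ keeps the series convergent. It disappears in the limit because the coloured mass of a square-summable state grows sublinearly in $y$. This is why no moment or tail condition on $\lambda$ is needed.\endrem

\section{Scaling limits from a single time}\label{Slim}
{\em Proof of Theorem \ref{Tback}(b).} If $\bx$ refines $\bz$, then $S_2(\bx)\leq S_2(\bz)$, and for all $\eps,\eta>0$
\[
\sum_{i:\,x_i\leq\eps}x_i^2\ \leq\sum_{j:\,z_j\leq\eta}z_j^2+\eps\sum_{j:\,z_j>\eta}z_j\ \leq\sum_{j:\,z_j\leq\eta}z_j^2+\frac\eps\eta\,S_2(\bz).
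\]
By (\ref{compact}), the refinements of the elements of a compact set form a relatively compact set.

Let $\bX^n$ be the coalescent started from $\lambda_n$. Since $\bX^n(0)$ refines $\bX^n(q)$, the sequence $(\lambda_n)$ is tight. By the Feller property, each limit point $\lambda$ satisfies $\lambda P_q=\lim_n\lambda_nP_q$. By part (a) there is only one. So $\lambda_n$ converges, and the Feller property gives convergence of the finite-dimensional laws of $\bX^n$.

For tightness in path space, note that $\bX^n(u)$ refines $\bX^n(T)$ for all $u\leq T$. This gives compact containment. Next, the functions
\[
f_\delta(\bx)=E_\bx\big[(S_2(\bX(\delta))-S_2(\bx))\wedge1\big]
\]
are continuous and decrease to $0$ as $\delta\downarrow0$. By Dini's theorem they converge uniformly on compact sets. Together with (\ref{refine}) and the strong Markov property, this verifies Aldous' stopping time criterion (see \cite[Section 3.8]{EK}).\endpf

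\begin{Corollary}\label{Cconv}
Let $\bX^n$ be \MC s which are eternal, or are started at times $r_n\to-\infty$. If $\bX^n(t_0)$ converges in law for one $t_0$, then $\bX^n$ converges in law in $D(\RR,\cvd)$ to an eternal \MC. The marginals converge at every time.
\end{Corollary}
{\em Proof.} Apply Theorem \ref{Tback}(b) from each starting time $r<t_0$. The limits are consistent by the Feller property, and they have no fixed discontinuities.\endpf

We turn to the dependence on the parameter.

\begin{Lemma}\label{Lcont}
If $\theta_n\to\theta$ in $\II$, then $L_{\theta_n}\cd L_\theta$, and $\EE_t(L_{\theta_n})\cd\EE_t(L_\theta)$ for every $t$.
\end{Lemma}
{\em Proof.} Suppose first that $\tau_n=\tau=0$. By (F3) applied to $\theta_n$, we can choose a finite $\bx^n$ with the following properties. The quantities in (\ref{hyp}), for $j\leq n$, are within $1/n$ of their limits for $\theta_n$. The laws of the rescaled walk and of its excursion lengths at $t=0$ are within Prokhorov distance $1/n$ of those of $L_{\theta_n}$ and $\EE_0(L_{\theta_n})$.

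Then $(\bx^n)$ satisfies (\ref{hyp}) for $\theta$, and (F3) gives the claim for $t=0$. By Theorem \ref{TL} and Corollary \ref{Cconv}, $\EE(L_{\theta_n})\cd\EE(L_\theta)$. In general, $\tau_n$ only adds the drift $-\tau_ns$ to the path and shifts the time of the coalescent, whose limit has no fixed discontinuities.\endpf

For the converse we need the mean and the fluctuations of $L=L_\theta$. The mean
\[
m(s)=EL(s)=-\tau s-\tfrac12\kappa s^2-\sum_jc_j\big(e^{-c_js}-1+c_js\big)
\]
is concave. With $V=\kappa+\sum_j\min(c_j,c_j^3)$,
\begin{equation}\label{concave}
2m(\tfrac12)-m(1)=\frac\kappa4+\sum_jc_j(1-e^{-c_j/2})^2\geq\frac V7 .
\end{equation}
For a universal constant $C$,
\begin{equation}\label{maximal}
E\sup_{u\leq s}\,(L(u)-m(u))^2\leq Cs\Big(\kappa+\sum_jc_j^3\Big),\qquad E\sup_{1/4\leq u\leq1}(L(u)-m(u))^2\leq CV .
\end{equation}
To see this, symmetrize the centred sum of jumps with independent signs, and apply Doob's inequality given $(\xi_j)$. The $j$th term contributes a constant times $c_j^2P(\xi_j\leq s)\leq sc_j^3$. For the second bound and $c_j>1$, use $1_{(\xi_j>u)}$ in place of $1_{(\xi_j\leq u)}$, and let $u$ decrease. The contribution is then a constant times $c_j^2e^{-c_j/4}\leq4c_j$.

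\begin{Lemma}\label{Lproper}
Suppose that $\theta_n\in\II$ and that $\EE_{t_0}(L_{\theta_n})$ converges in law. Then either the limit almost surely has at most one block, or a subsequence of $(\theta_n)$ converges in $\II$.
\end{Lemma}
{\em Proof.} By Corollary \ref{Cconv}, $\EE(L_{\theta_n})$ converges in law to an eternal \MC\ $\bY$. Suppose that the first alternative fails. By Theorem \ref{TAL} and (F1), with positive probability $\bY$ has infinite mass and $Y_1(t)\to0$ as $t\to-\infty$. So there are $t<0$ and $y,\delta>0$ with
\[
P\big(Y_1(t)<\tfrac12,\ |\bY(t)^y|>1\big)>\delta .
\]
Write $L$, $m$, $V$ for the objects attached to $\theta_n$. By Lemma \ref{Lcol}(a) and (\ref{Tcol}), for large $n$ the following event has probability greater than $\delta$: all excursions at time $t$ are shorter than $\frac12$, and $T_t(y)>1$. On this event $L(1)\geq-y$. Also $B^t$ vanishes at some $s\in[\frac14,\frac34]$, and there $L(s)\leq|t|$.

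Choose $R$ with $C/R^2<\delta$. By (\ref{maximal}), the event intersects $\{\sup_{[1/4,1]}|L-m|\leq R\sqrt V\}$. Hence, for some $s\in[\frac14,\frac34]$,
\[
m(1)\geq-y-R\sqrt V\qquad\mbox{and}\qquad m(s)\leq|t|+R\sqrt V .
\]
Concavity and (\ref{concave}) give $m(s)\geq s\,m(1)+V/28$. So $V/28\leq|t|+y+2R\sqrt V$. Thus $V$ is bounded in $n$, and then so is $|m(1)|$. It follows that $\kappa_n+\sum_j(c^n_j)^3$ and $\tau_n$ are bounded. Along a subsequence, (\ref{top}) therefore holds for some $\theta\in[0,\infty)\times\RR\times\cvt$.

It remains to exclude the case $\kappa=0$, $\bc\in\cvd$. In that case put $a=|\tau|+\sum_jc_j^2$, and fix $s\geq1$. The function $c\mapsto(e^{-cs}-1+cs)/c^2$ is continuous on $[0,\infty)$, with value $s^2/2$ at $0$. So by (\ref{top}), $m(s)$ converges to the corresponding expression for $\theta$, which is at least $-as$. By concavity, $m\geq-(a+1)s$ on $[0,s]$ for large $n$.

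Let $y'=(a+2+|t|)s$. The first bound in (\ref{maximal}) gives $P(T_t(y')\geq s)\geq1-C'/s$ for large $n$, with $C'$ independent of $s$. By (\ref{Tcol}) and Lemma \ref{Lcol}(a), $P(|\bY(t)^{y'}|\geq s)\geq1-C'/s$. As $s\to\infty$, this contradicts Lemma \ref{Lcol}(c).\endpf

\section{Breadth-first walks and coin tosses}\label{Scoin}
We begin with a finite state $\bx$ and the walks $Z^{\bx,q}$ of (F3). The excursions of $Z^{\bx,q}$ partition the initial blocks, and this partition coarsens as $q$ increases. That it evolves like the components of the random graph is known \cite{Ar,U,L,MR}. The computation below also yields the left--right orders.

\begin{Lemma}\label{Lfinite}
The partition-valued process above has the law of the components of the random graph on $\bx$. Given this process, the orders at the mergers are independent. A part of mass $a$ precedes a part of mass $b$ with probability $a/(a+b)$.
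\end{Lemma}
{\em Proof.} Let $\xi_{\pi_1}<\cdots<\xi_{\pi_n}$. At time $u$ the classes of the partition are runs of consecutive elements of $\pi_1,\ldots,\pi_n$. Let $u_k$ be the time at which the boundary between $\pi_k$ and $\pi_{k+1}$ disappears. For $u<u_k$, let $\alpha_k(u)$ be the mass of the run which ends with $\pi_k$, and let $f$ be its first element.

The boundary disappears when $\xi_{\pi_{k+1}}-\xi_f-u\,\alpha_k(u)$ reaches $0$. This quantity decreases at speed $\alpha_k(u)$. It does not jump when the run merges with its left neighbour, since the corresponding quantity for that neighbour is then $0$. Hence
\begin{equation}\label{gap}
\xi_{\pi_{k+1}}-\xi_{\pi_k}=\int_0^{u_k}\alpha_k(u)\,du .
\end{equation}
Given $\pi$, this is a piecewise linear bijection between the times and the gaps. It is triangular when the times are taken in increasing order. Its Jacobian is $\prod_ka_k$, where $a_k$ and $b_k$ denote the left and right masses at the merger at time $u_k$.

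Let $e_2(u)$ be the sum, over pairs of distinct runs at time $u$, of the products of their masses. By (\ref{gap}),
\[
\sum_ix_i\xi_i=|\bx|\,\xi_{\pi_1}+\sum_k(\xi_{\pi_{k+1}}-\xi_{\pi_k})\sum_{l>k}x_{\pi_l}=|\bx|\,\xi_{\pi_1}+\int_0^\infty e_2(u)\,du .
\]
The density of $(\xi_i)$ is $\prod_ix_ie^{-x_i\xi_i}$. Integrate out $\xi_{\pi_1}$, and use the telescoping identity $\prod_ka_kb_k/(a_k+b_k)=\prod_ix_i/|\bx|$. The density of $(\pi,u_1,\ldots,u_{n-1})$ becomes
\[
\Big(\prod_ka_kb_k\Big)\exp\Big(-\int_0^\infty e_2(u)\,du\Big)\ \times\ \prod_k\frac{a_k}{a_k+b_k}.
\]
The first factor is the density of the merger history of the random graph. The second is the law of the coins.\endpf

Let $\sigma_{ij}(\bx)$ be the time at which $i$ and $j$ become connected in the random graph on $\bx$. We use the same variables $E_{ij}$ for all $\bx$.

\begin{Lemma}\label{Lgraph}
Let $\bx\in\cvd$ with $|\bx|=\infty$.

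\noindent(a) Almost surely, at each time $\sigma_{ij}(\bx)$, $i\neq j$, the partition changes by the merging of exactly two classes.

\noindent(b) If $\bx^n\to\bx$ in $\cvd$, then $\sigma_{ij}(\bx^n)\to\sigma_{ij}(\bx)$ in probability.

\noindent(c) At a fixed time $q>0$, almost surely no two components have the same mass.
\end{Lemma}
{\em Proof.} (a) Fix $q$, and choose $N$ with $q\sum_{k>N}x_k^2<1$. At time $q$, the expected number of simple paths between two given vertices with all interior vertices greater than $N$ is bounded by a convergent geometric series. Any simple path is a concatenation of at most $N+1$ such paths, with junctions in $[N]$. So two vertices are joined by finitely many simple paths. Each $\sigma_{ij}$ is therefore the arrival time of the last edge of some path from $i$ to $j$. These arrival times are distinct for distinct edges, which gives (a).

(b) Fix $q$. Let $\iota^n_{ij}$ and $\iota_{ij}$ be the indicators that $i$ and $j$ are connected at time $q$ for $\bx^n$ and for $\bx$. Almost surely $\liminf_n\iota^n_{ij}\geq\iota_{ij}$. By the Feller property, $\sum_{i,j}x^n_ix^n_j\iota^n_{ij}$ converges in law to $\sum_{i,j}x_ix_j\iota_{ij}$. By Fatou's lemma it then converges in probability, and so does each of its terms.

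(c) Fix $i\neq j$, and condition on the graph with $i$ removed. Let $z_k$ be the masses of its components that do not contain $j$. Then $z_k\to0$ and $\sum_kz_k=\infty$. If $i$ is not connected to $j$, the mass of the component of $j$ is determined by the conditioning. The mass of the component of $i$ is then $x_i+\sum_kz_k\eps_k$, where the $\eps_k$ are independent Bernoulli variables with parameters $1-e^{-qx_iz_k}$. These parameters tend to $0$ and have infinite sum. By L\'evy's theorem on sums of independent variables, this mass has no atoms.\endpf

{\em Proof of Theorem \ref{Tcoin}.} By (\ref{ALlim}), $\theta$ is a function of $\Gamma$. The conditional laws to be proved do not involve $\theta$. So we may take $L=L_\theta$, and after a time shift $\tau=0$. By (F1) and Lemma \ref{Lgraph}(c), the excursion lengths at each rational time are distinct.

Use the coupling in (F3), and pass to a subsequence along which all the convergences hold almost surely at all rational times. As there are no ties, the $i$th longest excursion of $Z^{\bx^n,q_n(u)}$ converges to the $i$th longest excursion of $B^u$, for every $i$ and every rational $u$.

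Fix a rational $r$. Write $\bx=\EE_r(L)$ and $\sigma=\sigma^r$, with $\sigma_{ii}=r$. Let $o_{ij}$ be the indicator that the $i$th excursion at time $r$ lies to the left of the $j$th. Define $\tilde\bx^n$, $\sigma^n$ and $o^n$ in the same way for the $n$th family of walks, breaking ties by the labels of the initial blocks. Excursions are nested in all these systems, so the convergence of the intervals gives
\[
(\tilde\bx^n,\sigma^n,o^n)\to(\bx,\sigma,o)\quad\mbox{almost surely}.
\]
Part (a) now follows from Lemma \ref{Lfinite} and Lemma \ref{Lgraph}(a),(b).

For (b), let $a_{ij}=\sum_kx_k1_{(\sigma_{ik}<\sigma_{ij})}$ be the mass of the part containing $i$ when it merges with that of $j$. Define $a^n_{ij}$ likewise. Fatou's lemma gives $\liminf_na^n_{ij}\geq a_{ij}$. For rational $u>\sigma_{ij}$, the quantity $\limsup_n(a^n_{ij}+a^n_{ji})$ is at most the length of the excursion at time $u$ which contains $i$. By (F1) and (a), this length decreases to $a_{ij}+a_{ji}$ as $u\downarrow\sigma_{ij}$. Hence $a^n_{ij}\to a_{ij}$.

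Take pairs $(i_l,j_l)$, $l\leq k$. Let $F(\bx,\sigma)$ be bounded and continuous, and zero unless the times $\sigma_{i_lj_l}$ are distinct. Passing to the limit in Lemma \ref{Lfinite},
\[
E\Big[F(\bx,\sigma)\prod_{l\leq k}o_{i_lj_l}\Big]=E\Big[F(\bx,\sigma)\prod_{l\leq k}\frac{a_{i_lj_l}}{a_{i_lj_l}+a_{j_li_l}}\Big].
\]
This proves (b) for the mergers after time $r$, given $(\EE_r(L),\sigma^r)$. As $r\downarrow-\infty$, the $\sigma$-fields generated by these pairs increase to that of $\Gamma$, and (b) follows.

For (c), fix $s$ and $u$, and write $g=g_u(s)$. Since $L$ has no negative jumps, $I^u(s)=L(g-)+ug$, with the convention $L(0-)=0$. So for every $u'$,
\[
I^{u'}(s)\leq L(g-)+u'g=I^u(s)+(u'-u)g .
\]
Thus $g_u(s)$ is a supergradient of the concave function $u\mapsto I^u(s)$, and equals its derivative for almost every $u$. We have $I^u(s)\to0$ as $u\to\infty$. If $L$ is continuous at $s$, we also have $B^u(s)\to0$ as $u\to-\infty$. Integrating gives
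\[
I^0(s)=-\int_0^\infty g_u(s)\,du,\qquad B^0(s)=\int_{-\infty}^0(s-g_u(s))\,du ,
\]
and the sum of these is (\ref{invert}).

The order of two excursions is the order at the merger which joins them. By (F1), the left endpoint of an excursion at a rational time is the total length of those preceding it. So $\Gamma$ and the orders determine $g_u(s)$ for almost every $s$ and all rational $u$. As $g_u(s)$ is monotone in $u$, they determine $L$ almost everywhere, and hence everywhere by right-continuity.\endpf

\section{Conclusions}\label{Sconc}
{\em Proof of Theorem \ref{Tmain}(a) and (c).} By Theorem \ref{TAL}, the law of $\bX$ is $\int\mu(\theta)\,\nu(d\theta)$ for some $\nu$ on $\II$. By Theorem \ref{TL}, this is the law of $\EE(L_\nu)$.

Suppose that $\EE_{t_0}(L_{\nu'})$ also has the law of $\bX(t_0)$. By Theorem \ref{Tback}(a), the eternal coalescents $\EE(L_{\nu'})$ and $\bX$ have the same marginal at each time before $t_0$. By the Markov property they have the same law. The limits in (\ref{ALlim}) then give $\nu'=\nu$. This proves (a). Part (c) follows from (a) and Corollary \ref{Cconv}.\endpf

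{\em Proof of Theorem \ref{Tmain}(b).} The equivalence of (i) and (ii) follows from (a), Corollary \ref{Cconv} and the absence of fixed discontinuities. By Lemma \ref{Lcont}, (iii) implies (i) and (iv).

{\em (i) implies (iii).} Let $Q_\theta$ be the law of $\EE_{t_0}(L_\theta)$. By (a) and Lemmas \ref{Lcont} and \ref{Lproper}, $\theta\mapsto Q_\theta$ is a homeomorphism from $\II$ onto a set ${\cal Q}$ of probability measures on $\cvd$. Any other point of the closure of ${\cal Q}$ is carried by the states with at most one block.

Regard $\nu_n$ as a measure on this closure. The barycentres of the $\nu_n$ converge by (i), so $(\nu_n)$ is tight. Any limit point has barycentre $\int Q_\theta\,\nu(d\theta)$, which does not charge states with at most one block. So the limit point is carried by ${\cal Q}$, and by (a) it equals $\nu$.

{\em (iv) implies (i).} Let $T^n(y)$ be the passage time $T_{t_0}(y)$ of $L_{\nu_n}$, and let $\bX^n=\EE(L_{\nu_n})$. For each $\theta\in\II$ we have $m(s)/s\to-\infty$ as $s\to\infty$. So by (\ref{maximal}), $L_\nu(s)/s\to-\infty$ in probability. Hence, for every $\eps>0$,
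\[
\limsup_nP\big(T^n(y)>\eps y\big)\leq P\big(L_\nu(\eps y)+t_0\eps y\geq-y\big)\to0\quad\mbox{as }y\to\infty .
\]
If $a_y(\bx)>2\eps y$, then Lemma \ref{Lcol}(b) and Chebyshev's inequality give $P(|\bx^y|\leq\eps y)\leq2/(\eps y^2)$. Combining this with (\ref{Tcol}),
\[
\lim_{y\to\infty}\limsup_nP\big(a_y(\bX^n(t_0))>2\eps y\big)=0 .
\]
By the lower bound on $a_y$ in Lemma \ref{Lcol}(b), and by (\ref{compact}), the sequence $(\bX^n(t_0))$ is tight.

Let $\bY$ be one of its limit points in law. For each $s$,
\[
P(|\bY|\geq s)\geq P(|\bY^y|\geq s)\geq P\Big(\inf_{r\leq s}\,(L_\nu(r)+t_0r)>-y\Big),
\]
and the right side tends to $1$ as $y\to\infty$. So $\bY$ has infinite mass. By Corollary \ref{Cconv} and (a), $\bY$ is distributed as $\EE_{t_0}(L_{\nu'})$ for some $\nu'$. We already know that (i) implies (iv). Applied along the subsequence, this shows that $L_{\nu'}$ has the law of $L_\nu$. So $\bY$ is distributed as $\EE_{t_0}(L_\nu)$, which proves (i).\endpf

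{\em Proof of Proposition \ref{Pequiv}.} Realize $L_{\theta'}(s)$ as $L_\theta(s)+a1_{(\xi\leq s)}$, where $\xi$ is an independent exponential (rate $a$) variable. Let $B$ and $B'$ be the two reflected processes at time $t$, with zero sets ${\cal Z}$ and ${\cal Z}'$. For rational $0<u<v$ consider the events
\[
D_{u,v}=\{B>0\mbox{ on }[u,v]\},\qquad D'_{u,v}=\{u<\xi<v,\ B'>0\mbox{ on }[u,v]\}.
\]
The events $D_{u,v}$ cover almost all of the probability space. So do the events $D'_{u,v}$, since $B'\geq B$ and, by (F1), $\xi$ lies inside an excursion of $B$.

Let $\zeta$ consist of all the $\xi_j$, the path of $W$ on $[0,u]$, and the increments of $W$ after $v$. There is one measurable map $\Phi$ such that
\[
{\cal Z}=\Phi(\zeta,B(v))\mbox{ on }D_{u,v},\qquad{\cal Z}'=\Phi(\zeta,B'(v))\mbox{ on }D'_{u,v}.
\]
Condition on $\zeta$ and on a value of $\xi$ in $(u,v)$, and suppose that $B(u)>0$. A Brownian bridge has positive probability of staying above any bounded curve which is continuous at the two endpoints and lies strictly below the bridge there. Since $\kappa>0$, the law of $B(v)$ restricted to $D_{u,v}$ is therefore equivalent to Lebesgue measure on $(0,\infty)$. So is the law of $B'(v)$ restricted to $D'_{u,v}$.

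It follows that the law of ${\cal Z}$ restricted to $D_{u,v}$ and the law of ${\cal Z}'$ restricted to $D'_{u,v}$ have the same null sets. Taking the union over $(u,v)$, the laws of ${\cal Z}$ and ${\cal Z}'$ are equivalent. Hence so are the laws of the excursion lengths.\endpf

{\em Remark.} By the Markov property, $\mu(\theta)$ and $\mu(\theta')$ are equivalent on every time interval $[t,\infty)$. By (\ref{ALlim}) they are singular on the whole line. For example, let $\bc$ be finite. Then the marginals of $\mu(1,-\sum_jc_j^2,\bc)$ are equivalent to those of the standard \MC\ $\mu(1,0,{\bf 0})$. By Theorem \ref{Tmain}, different mixtures of these mutually equivalent marginals are nevertheless different.\endrem

\section{Some remaining questions}\label{SQ}
{\bf 1.} Theorem \ref{Tcoin} conditions on the genealogy. We have not proved that the genealogy is a function of the ranked mass process alone. The obstacle is the possibility that two blocks have equal masses at an exceptional time, since Lemma \ref{Lgraph}(c) only treats fixed times.

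\medskip\noindent
{\bf 2.} Proposition \ref{Pequiv} is only a sufficient condition for equivalence. We do not give a general criterion or the Radon--Nikod\'ym derivative, and we do not treat $\kappa=0$. These parts of Question 5 in \cite{L} are not settled here, nor is the part on the dual fragmentation.

\medskip\noindent
{\bf 3.} Theorem \ref{Tmain}(b) and (c) concern convergence in law. Questions 1 and 4 of \cite{L} also ask about almost sure convergence in the natural couplings, which we do not address.

\end{document}
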